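# A short proof of the Čap–Harrach–Julg theorem on Poisson transforms and $L^2$-harmonic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čap, Harrach and Julg proved that a Poisson transform maps a quotient of the middle term of the Rumin complex of $S^{2n+1}$ isomorphically onto a dense subspace of the $L^2$-harmonic forms on complex hyperbolic space. They also computed the induced pairing. We prove this theorem in full from an explicit kernel, one standard integral estimate and Stokes' formula. The proof uses no decomposition into $K$-types, no special functions and no pseudodifferential calculus. It also gives the exact image and a formula for the inverse.

## 1. Introduction

Let $G=SU(n+1,1)$, with maximal compact subgroup $K$. The theorem in question is the main result of [CHJ]. It is restated in Section 2.

**Previous work.** The real hyperbolic analogue is due to Gaillard [Ga] and Lott [Lo]. In the complex case there have been three approaches.

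* Julg and Kasparov [JK] studied a Szegő map on the Rumin complex through an explicit hypergeometric basis of the $L^2$-harmonic forms. Ørsted and Zhang [ØZ] refined this by computing spectra on the sphere.
* Čap, Harrach and Julg constructed Poisson transforms adapted to the Rumin complex in [CHJ0] and proved the theorem in [CHJ]. They decompose into $K$-types, use a multiplicity one theorem, and solve a hypergeometric equation. They then compute boundary terms in four cases. Density is deduced from the irreducibility of the spaces of $L^2$-harmonic $(p,q)$-forms.
* Gimperlein and Goffeng [GG] proved sharp Sobolev bounds and closed range for the Knapp–Wallach Szegő maps [KW] in real rank one, using the Heisenberg calculus and Knapp–Stein operators. Their mapping theorem is analytically stronger than what is needed here. It treats one discrete series representation at a time, and its statement does not include parts (i) and (ii) below.

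**What is new.** The contribution of this paper is the proof. Its main point is that the chain map property of the transforms controls their behaviour at infinity.

1. Near any boundary point, an $n$-form is exact up to an error of weighted order two. This gives square integrability (Lemma 3).
2. Every form of positive degree is a sum of functions times exact forms. This gives the boundary values by induction on the degree, with no constant to compute (Lemma 4).
3. One Stokes formula at infinity (Lemma 5) then gives the pairing, the kernel and the image.

No lemma of [CHJ] or [CHJ0] is used. In particular, the chain map property is proved here.

**Tools.** We use Stokes' formula, the Poincaré lemma, the Sobolev embedding theorem, and the following textbook facts.

**(A)** [Hu, §1.2] Let $w$ be a nonzero multiple of the Kähler form of a Hermitian vector space of complex dimension $N$. A form $\varphi$ of degree $k\le N$ is *primitive* if $w^{N-k+1}\wedge\varphi=0$.

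* Every form of degree $k\le N$ is uniquely a primitive form plus a multiple of $w$. The $(p,q)$-components of a primitive form are primitive.
* The map $w\wedge\colon\Lambda^{N-1}\to\Lambda^{N+1}$ is bijective.
* For $p+q=k$, the pairing $\varphi\wedge w^{N-k}\wedge\eta$ between primitive forms of types $(p,q)$ and $(q,p)$ is nondegenerate.
* For $p+q=N$, the Hodge star acts on primitive $(p,q)$-forms by a scalar depending only on $p,q$.

**(B)** [Rud, Prop. 1.4.10] Let $\sigma$ be the normalized measure on the unit sphere $S\subset\mathbb C^m$. For $s>0$ and $|z|<1$,
$$\int_S|1-\langle z,\xi\rangle|^{-m-s}\,d\sigma(\xi)\le C_s(1-|z|^2)^{-s}.$$

**(C)** [dR] On a complete Riemannian manifold, an $L^2$ form is harmonic if and only if it is closed and coclosed.

## 2. Setting and statement

Let $n\ge1$ and $m=n+1$. Forms are complex valued. The letter $C$ denotes constants that may change from line to line.

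### The ball

Let $B=G/K$ be the unit ball of $\mathbb C^m$, and orient $S$ as its boundary. Put
$$\langle z,\xi\rangle=\sum z_i\bar\xi_i,\qquad \rho=1-|z|^2,\qquad \tau=\sum\bar z_i\,dz_i,\qquad w=d\bar\tau=\sum dz_i\wedge d\bar z_i .$$
The invariant metric has Kähler form $-\frac i2\partial\bar\partial\log\rho$. Thus
$$|v|_B^2=\rho^{-1}|v|^2+\rho^{-2}|\langle v,z\rangle|^2,\qquad d\mathrm{vol}_B=\rho^{-m-1}\,d\mathrm{vol}_{\rm Eucl}.\tag{1}$$
Let $\mathscr H$ be the Hilbert space of $L^2$-harmonic $m$-forms on $B$.

### The Rumin complex

The form $\theta=\bar\tau|_S$ is an imaginary multiple of the standard contact form, and $d\theta=w|_S$. Its kernel at $\xi$ is $H_\xi=\xi^\perp\subset\mathbb C^m$. For $0\le k\le n$, let $R^k$ be $\Omega^k(S)$ modulo the ideal generated by $\theta$ and $d\theta$. For $1\le k\le n$, define
$$D_k\colon R^{k-1}\to R^k,\qquad D_k[b]=[db].$$
By (A), a class $\alpha\in R^k$ is the same as a smooth family of primitive $k$-forms $\alpha_\xi=\sum\alpha_\xi^{p,q}$ on the spaces $H_\xi$.

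Let $a\in\Omega^n(S)$. By (A), there is a unique form $\tilde a$ with $\tilde a|_H=a|_H$ and $d\tilde a|_H=0$, namely
$$\tilde a=a-\theta\wedge v,\qquad\text{where } w\wedge v=da\ \text{ on }H.\tag{2}$$
If $a=\theta\wedge b+d\theta\wedge e$, then $\tilde a=d(\theta\wedge e)$ is closed. Hence $D_{n+1}[a]=d\tilde a$ is well defined. Both $\theta$ and $d\theta$ have zero wedge product with $d\tilde a$, so $\alpha\wedge D_{n+1}\beta$ is well defined for $\alpha,\beta\in R^n$.

These are Rumin's operators [Rum]. They are the BGG operators of [CHJ], where $R^k$ is written $\Gamma(\mathcal H_k)$.

We extend forms on $H_\xi$ to constant forms on $\mathbb C^m$ by orthogonal projection. At $\xi$ we then have $w=w|_{H_\xi}+\tau_\xi\wedge\bar\tau_\xi$. The binomial formula gives:
$$\text{if }\varphi\text{ is primitive on }H_\xi,\text{ then }\varphi,\ \tau_\xi\wedge\varphi,\ \bar\tau_\xi\wedge\varphi\text{ are primitive on }\mathbb C^m.\tag{3}$$

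### The transforms

For $\xi\in S$, define $P_\xi\colon B\to(0,\infty)$ and $\pi_\xi\colon B\to H_\xi$ by
$$P_\xi(z)=\frac{1-|z|^2}{|1-\langle z,\xi\rangle|^2},\qquad \pi_\xi(z)=\frac{z-\langle z,\xi\rangle\xi}{1-\langle z,\xi\rangle}.$$
For $p+q=k\le n$ and $\alpha\in R^k$, put
$$\Phi_{p,q}\alpha=\int_S P_\xi^{\,m-k}\;\pi_\xi^*\alpha_\xi^{p,q}\;d\sigma(\xi)\ \in\ \Omega^{p,q}(B).\tag{4}$$
Here $\alpha_\xi^{p,q}$ is a constant form on the vector space $H_\xi$, so its pullback is closed. Fix a real number $c\neq0$ and set
$$\Phi_k=\sum_{p+q=k}\lambda_{p,q}\Phi_{p,q},\qquad \lambda_{p,q}=c\,\frac{m}{m-k}\,\frac{(m-p)!\,(m-q)!}{m!\,(m-k)!}.\tag{5}$$
These operators commute with complex conjugation. At the end of Section 3 we check that they are the operators $\underline\Phi_k$ of [CHJ], and that $c$ is the constant of the same name there.

**Theorem.**

**(i)** $\ker(d\Phi_n)=\operatorname{im}D_n$.

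**(ii)** For all $\alpha,\beta\in R^n$, we have $d\Phi_n\alpha\in\mathscr H$ and
$$\int_B d\Phi_n\alpha\wedge d\Phi_n\bar\beta=|c|^2\int_S\alpha\wedge D_{n+1}\bar\beta .$$

**(iii)** The $G$-equivariant map $d\Phi_n$ sends $R^n/\operatorname{im}D_n$ isomorphically onto a dense subspace of $\mathscr H$.

The proof also identifies the image as the space of $K$-smooth vectors of $\mathscr H$, and the inverse as integration along radii; see (15).

By Borel's theorem [Bo, Theorem A], $\mathscr H$ is the direct sum of the discrete series representations of $G$ with trivial infinitesimal character. As in [CHJ], this classical description of the target is quoted. It plays no role in our proof.

## 3. The transforms form a chain map

**Lemma 1.**

(a) The operators $\Phi_{p,q}$ are $G$-equivariant.

(b) For a $k$-form $\varphi$ on $H_\xi$, we have $|\pi_\xi^*\varphi|_B=P_\xi^{k/2}|\varphi|$. Also $|dP_\xi|_B=2P_\xi$.

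(c) For $\alpha\in R^n$, the form $d\Phi_n\alpha$ is closed and coclosed.

*Proof.* (a) The group $G$ preserves the Hermitian form $h(Z,W)=Z_{m+1}\bar W_{m+1}-\sum_{i\le m}Z_i\bar W_i$. Write $\hat z=(z,1)$ and $Y_\xi(z)=\hat z/h(\hat z,\hat\xi)$. Then
$$P_\xi=h(Y_\xi,Y_\xi),\qquad Y_\xi\equiv(\pi_\xi,1)\bmod\mathbb C\hat\xi,\qquad \theta=-h(\hat\xi,d\hat\xi).$$
For $g\in G$, define $u=u(\xi)\in\mathbb C^\times$ by $g\hat\xi=u\,\widehat{g\xi}$. Then $Y_{g\xi}(gz)=\bar u\,gY_\xi(z)$. Differentiating the definition of $u$ gives $g(v,0)\equiv u\,(dg_\xi v,0)$ modulo $\mathbb C\widehat{g\xi}$, for $v\in H_\xi$. Therefore
$$P_{g\xi}\circ g=|u|^2P_\xi,\qquad d(\pi_{g\xi}\circ g)=|u|^2\,dg_\xi\circ d\pi_\xi,\qquad g^*\theta=|u|^{-2}\theta .$$

By the last identity, the complex linear map $dg_\xi|_{H_\xi}$ is conformal, so it preserves types and primitivity. The same identity gives $g^*d\sigma=|u|^{-2m}d\sigma$, since $d\sigma$ is a constant multiple of $\theta\wedge w^n$.

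Now pull back (4) by $g$ and substitute $g\xi$ for $\xi$. The factors $|u|^{2(m-k)}$, $|u|^{2k}$ and $|u|^{-2m}$ cancel, leaving $\Phi_{p,q}(g^*\alpha)$.

(b) We have
$$P_\xi=\operatorname{Re}\frac{1+\langle z,\xi\rangle}{1-\langle z,\xi\rangle}-|\pi_\xi|^2 ,$$
and $\pi_\xi$ is holomorphic. Hence $\bar\partial\partial P_\xi=\pi_\xi^*w$, and
$$-\partial\bar\partial\log\rho=-\partial\bar\partial\log P_\xi=P_\xi^{-1}\pi_\xi^*w+P_\xi^{-2}\,\partial P_\xi\wedge\bar\partial P_\xi .$$
This says that $(P_\xi^{-1/2}d\pi_\xi,\ P_\xi^{-1}\partial P_\xi)$ is a complex linear isometry from $T_zB$ onto $H_\xi\oplus\mathbb C$. Both claims follow.

(c) Let $\varphi$ be a primitive $(p,q)$-form on $H_\xi$ with $p+q=n$. The forms $\partial P_\xi\wedge\pi_\xi^*\varphi$ and $\bar\partial P_\xi\wedge\pi_\xi^*\varphi$ are closed, because their differentials are $\pm\pi_\xi^*(w\wedge\varphi)=0$. They are primitive by (3) and the isometry in (b). They have pure type and degree $m$, so by (A) they are also coclosed. Their sum is $d(P_\xi\,\pi_\xi^*\varphi)$. Take $\varphi=\alpha_\xi^{p,q}$ and integrate over $\xi$. ∎

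The next lemma goes back to [CHJ0]. We prove it by one integration by parts, using contractions of primitive forms of the kind that appear in [JK].

**Lemma 2.** We have $\Phi_0(1)=c$ and $d\Phi_{k-1}=\Phi_kD_k$ for $1\le k\le n$. These properties determine the coefficients $\lambda_{p,q}$.

*Proof.* By equivariance it suffices to work at $z=0$. There $P_\xi=1$, $dP_\xi=\tau_\xi+\bar\tau_\xi$, and $d\pi_\xi$ is the orthogonal projection onto $H_\xi$. In particular $\Phi_0(1)=c$.

Let $p+q=k$, $j=m+1-k\ge2$ and $\beta\in R^{k-1}$. Consider the constant forms
$$U=\int_S\tau_\xi\wedge\beta_\xi^{p-1,q}\,d\sigma,\qquad V=\int_S\bar\tau_\xi\wedge\beta_\xi^{p,q-1}\,d\sigma,\qquad W=\int_S(D_k\beta)_\xi^{p,q}\,d\sigma,$$
where terms with a negative index are omitted. At $0$, the $(p,q)$-component of $d\Phi_{k-1}\beta$ is $j(\lambda_{p-1,q}U+\lambda_{p,q-1}V)$, and that of $\Phi_kD_k\beta$ is $\lambda_{p,q}W$. We claim that
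$$\frac{j}{j-1}\,W=(j+q)\,U+(j+p)\,V.\tag{6}$$

Assume (6). Either of $U,V$, when present, can be made nonzero while the other vanishes: take $\beta$ of pure type and concentrated near a point. So the chain map property is equivalent to
$$\lambda_{p-1,q}=\frac{(j-1)(j+q)}{j^2}\,\lambda_{p,q}\quad(p\ge1),\qquad \lambda_{p,q-1}=\frac{(j-1)(j+p)}{j^2}\,\lambda_{p,q}\quad(q\ge1).$$
The unique solution with $\lambda_{0,0}=c$ is (5).

It remains to prove (6). We omit wedge signs. Let $\eta$ be a constant primitive form of type $(q,p)$ on $\mathbb C^m$. Define a linear functional $\ell$ on constant $k$-forms by
$$\varphi\,w^{j-1}\eta=\ell(\varphi)\,w^m/m .$$
It depends only on the $(p,q)$-component of $\varphi$. By (3) and (A), it suffices to prove (6) after applying $\ell$.

Put $T=\sum z_i\,\partial/\partial z_i$, so that $\iota_Tw=\bar\tau$ and $\iota_{\bar T}w=-\tau$. Set
$$\mu=\iota_T\eta,\qquad \nu=\iota_{\bar T}\eta,\qquad \kappa=\iota_{\bar T}\iota_T\eta,\qquad \eta_0=\eta+w\kappa/j .$$
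Cartan's formula gives $d\mu=q\eta$, and then $d\kappa=p\mu-q\nu$. Applying $\iota_{\bar T}\iota_T$ to $w^j\eta=0$ gives
$$w^{j-1}\eta_0=0\quad\text{on }H.\tag{7}$$
The field $X=\bar T-T$ is tangent to $S$. On $S$ it satisfies $\theta(X)=1$, $\iota_Xw=0$ and $\iota_X\kappa=0$. So (7) implies $w^{j-1}\eta_0=\theta\,\iota_X(w^{j-1}\eta_0)=\theta\,w^{j-1}(\nu-\mu)$ on $S$. Consequently
$$d(\theta\,w^{j-2}\eta_0)=\tfrac1j\,\theta\,w^{j-1}\big((j+q)\nu-(j+p)\mu\big).$$
Choose a representative $b$ of $\beta$ that is primitive on $H$. Stokes' formula for $b\,\theta\,w^{j-2}\eta_0$ gives
$$j\int_S\theta\,db\,w^{j-2}\eta_0=(-1)^{k-1}\int_S\theta\,b\,w^{j-1}\big((j+q)\nu-(j+p)\mu\big).\tag{8}$$

Next apply $\iota_{\bar T}\iota_T$ at $\xi$ to the definition of $\ell$, and restrict to $H_\xi$. This gives
$$\begin{aligned}
\ell(\tau_\xi\beta_\xi)\,w^n&=(-1)^{k-1}\,b\,w^{j-1}\nu,\\
\ell(\bar\tau_\xi\beta_\xi)\,w^n&=-(-1)^{k-1}\,b\,w^{j-1}\mu,\\
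\ell((D_k\beta)_\xi)\,w^n&=(j-1)\,(D_k\beta)_\xi\,w^{j-2}\eta_0=(j-1)\,db\,w^{j-2}\eta_0 .
\end{aligned}$$
In the last line, the first equality uses $w^{j-1}(D_k\beta)_\xi=0$ on $H_\xi$. The second uses (7) and the fact that $db-(D_k\beta)_\xi$ is a multiple of $w$ on $H_\xi$.

Substitute these three identities into (8). Since $\theta\,w^n$ is a nonzero constant multiple of $d\sigma$, the result is $\ell$ applied to (6). ∎

**Comparison with the definition in [CHJ].** There the $(p,q)$-transform is the equivariant operator obtained by integrating $\alpha^{p,q}(\Theta Y_1-Y_1,\dots,\Theta Y_k-Y_k)$ over the sphere, where $\Theta$ is the Cartan involution.

A vector $v\in T_0B$ corresponds to the vector field $Y=v-\langle z,v\rangle z$, for which $\Theta Y=-Y$. The $H_\xi$-component of $Y(\xi)$ is the orthogonal projection of $v$. So that transform agrees with a nonzero constant multiple of (4) at $0$, and hence everywhere by equivariance.

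The operators $\underline\Phi_k$ of [CHJ] are the linear combinations of these transforms that are normalized to form a chain map. By Lemma 2 they are given by (5), with $c=\underline\Phi_0(1)$. The constant called $c$ in [CHJ] is the ratio of the boundary value of $\underline\Phi_k\alpha$ to $\alpha$. Lemma 4 shows that it is the same number.

## 4. Square integrability and boundary values

Let $\zeta,\xi\in S$ and $z=r\zeta$ with $0\le r<1$. Since $1-r\le|1-\langle z,\xi\rangle|$, we have
$$|\xi-\zeta|^2\le2\,|1-\langle\zeta,\xi\rangle|\le4\,|1-\langle z,\xi\rangle|.\tag{9}$$

**Lemma 3.** For every $\alpha\in R^n$, we have $d\Phi_n\alpha\in\mathscr H$.

*Proof.* By (2), $\alpha$ has a representative $a$ with $da=\theta\wedge\gamma$ for some smooth form $\gamma$. Fix $\zeta\in S$ and put $f(\xi)=\langle\zeta,\xi\rangle-1$. Then $f(\zeta)=0$ and $df_\zeta=\theta_\zeta$. Hence $d(a-f\gamma)$ vanishes at $\zeta$.

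In a chart centred at $\zeta$, the first order Taylor polynomial of $a-f\gamma$ is therefore closed, and hence exact. Cutting off a primitive, we get $b\in\Omega^{n-1}(S)$ with
$$|a-f\gamma-db|(\xi)\le C|\xi-\zeta|^2\qquad(\xi\in S).$$
The constant is independent of $\zeta$, because we can use rotations of one chart and one cutoff function. By (9), for $z=r\zeta$,
$$|a-db|(\xi)\le C\,|1-\langle z,\xi\rangle| .$$

Lemma 2 gives $d\Phi_n\alpha=d\Phi_n[a-db]$. By (4) and Lemma 1(b),
$$|d\Phi_n\alpha(z)|_B\le C\int_SP_\xi(z)^{\frac{m+1}2}\,|a-db|(\xi)\,d\sigma\le C\rho^{\frac{m+1}2}\int_S\frac{d\sigma(\xi)}{|1-\langle z,\xi\rangle|^{m}}\le C\rho^{\frac{m+1}2-\frac14}.$$
The last step uses $|1-\langle z,\xi\rangle|\le2$ and (B) with $s=\frac14$. By (1),
$$\|d\Phi_n\alpha\|_{L^2}^2\le C\int_B\rho^{-1/2}\,d\mathrm{vol}_{\rm Eucl}<\infty .$$
The form is harmonic by Lemma 1(c). ∎

For a form $A$ on $B$, let $A_r$ be its pullback under the map $S\to B$, $\zeta\mapsto r\zeta$. For $k\le n$, we say that $A\in\Omega^k(B)$ has *boundary value* $\alpha\in R^k$ if $[A_r]\to\alpha$ in $C^\infty$ as $r\to1$.

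The vector fields of the Lie algebra $\mathfrak k$ of $K$ span every tangent space of $S$. By the Sobolev embedding theorem:
$$\text{a family in }R^k\text{ converges in }C^\infty\text{ if it and all its iterated }\mathfrak k\text{-Lie derivatives converge in }L^2.\tag{10}$$

By (1), at the point $r\zeta$ a Euclidean unit vector in $H_\zeta$ has length $\rho^{-1/2}$, and the radial vector $\partial_r$ has length $\rho^{-1}$. So every $k$-form $A$ on $B$ satisfies, pointwise,
$$\big|A_r|_H\big|\le C\rho^{-k/2}|A|_B,\qquad \big|(\iota_{\partial_r}A)_r|_H\big|\le C\rho^{-(k+1)/2}|A|_B.\tag{11}$$

**Lemma 4.** For $0\le k\le n$ and $\alpha\in R^k$, the form $\Phi_k\alpha$ has boundary value $c\alpha$.

*Proof.* Put $E_r\alpha=[(\Phi_k\alpha)_r]$. By (4), (11) and Lemma 1(b), with $z=r\zeta$,
$$|(E_r\alpha)_\zeta|\le C\rho^{m-k}\int_S\frac{|\alpha_\xi|\,d\sigma(\xi)}{|1-\langle z,\xi\rangle|^{2m-k}} .$$
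Let $f\in C^\infty(S)$ and $\gamma\in R^k$, and apply this bound to $(f-f(\zeta))\gamma$. By (9), $|f(\xi)-f(\zeta)|\le C|1-\langle z,\xi\rangle|^{1/2}$. So (B), with $s=m-k-\frac12>0$, gives
$$\sup_S|E_r(f\gamma)-f\,E_r\gamma|\le C\rho^{1/2}.\tag{12}$$

We now use induction on $k$. Every $\alpha\in R^k$ is a finite sum of terms $f\gamma$, where $\gamma=1$ if $k=0$ and $\gamma=D_k\beta$ if $k\ge1$. To see this, write a representative in the ambient coordinates.

By Lemma 2, $E_r1=c$ and $E_rD_k\beta=D_kE_r\beta$. By the induction hypothesis, $D_kE_r\beta\to cD_k\beta$ uniformly. Together with (12), this shows that $E_r\alpha\to c\alpha$ uniformly for every $\alpha\in R^k$.

Since $E_r$ commutes with $K$, the same holds for all iterated $\mathfrak k$-Lie derivatives. By (10), the convergence is in $C^\infty$. ∎

## 5. Stokes' formula at infinity

Write $\|\cdot\|_H$ for the $L^2(S)$ norm of the restriction of a form to $H$. By (1) and (11), every smooth $m$-form $\omega$ on $B$ satisfies
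$$\int_{1/2}^1\Big(\frac{\|\omega_r\|_H^2}{1-r^2}+\|(\iota_{\partial_r}\omega)_r\|_H^2\Big)\,dr\le C\,\|\omega\|_{L^2(B)}^2.\tag{13}$$

**Lemma 5.** Let $A,A'\in\Omega^n(B)$ have boundary values $\alpha,\alpha'$, and suppose $dA,dA'\in L^2$. Then
$$\int_BdA\wedge dA'=\int_S\alpha\wedge D_{n+1}\alpha' .$$

*Proof.* By (2), $dA'_r=D_{n+1}[A'_r]+d(\theta\wedge v_r)$, where $\|v_r\|_H\le C\|dA'_r\|_H$. Stokes' formula, first on the ball of radius $r$ and then on $S$, gives
$$\int_{|z|<r}dA\wedge dA'=\int_SA_r\wedge dA'_r=\int_S[A_r]\wedge D_{n+1}[A'_r]\ \pm\int_SdA_r\wedge\theta\wedge v_r.\tag{14}$$
The last term is bounded in absolute value by $e(r)=C\|dA_r\|_H\|dA'_r\|_H$.

By (13) and the Cauchy–Schwarz inequality, $\int_{1/2}^1e(r)(1-r^2)^{-1}dr<\infty$. Since $\int_{1/2}^1(1-r^2)^{-1}dr=\infty$, we have $e(r)\to0$ along some sequence $r\to1$. The form $dA\wedge dA'$ is integrable, so we may pass to the limit in (14) along this sequence. ∎

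## 6. Proof of the theorem

**(ii).** Lemma 3 gives $d\Phi_n\alpha\in\mathscr H$. By Lemma 4, the forms $\Phi_n\alpha$ and $\Phi_n\bar\beta$ have boundary values $c\alpha$ and $c\bar\beta$. Lemma 5 gives the identity.

**(i).** Lemma 2 gives $\operatorname{im}D_n\subset\ker d\Phi_n$.

Conversely, suppose $d\Phi_n[a]=0$. By (ii), $\int_Sa'\wedge d\tilde a=0$ for all $a'\in\Omega^n(S)$. Hence $d\tilde a=0$. Since $H^n(S^{2n+1})=0$, we have $\tilde a=db$ for some $b$. Thus $[a]=D_n[b]$.

**(iii).** Let $\mathscr H^\infty\subset\mathscr H$ consist of the forms all of whose iterated $\mathfrak k$-Lie derivatives are in $L^2$. This subspace is stable under $\omega\mapsto *\bar\omega$. It is dense, as one sees by convolving with a smooth approximate identity on $K$. By Lemma 3 and equivariance, it contains the image of $d\Phi_n$. We show that it equals the image.

Let $\omega\in\mathscr H^\infty$. By (C), $\omega$ is closed. We obtain a boundary value by integrating along geodesics, a device familiar from $L^p$-cohomology [Pa]. The radial homotopy formula of the Poincaré lemma gives $Q\omega\in\Omega^n(B)$ with
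$$dQ\omega=\omega,\qquad (Q\omega)_r=\int_0^r(\iota_{\partial_r}\omega)_s\,ds .$$
By (13) and the Cauchy–Schwarz inequality, $[(Q\omega)_r]$ converges in $L^2$ as $r\to1$. Since $Q$ commutes with $K$, so do all its iterated $\mathfrak k$-Lie derivatives. By (10), $Q\omega$ has a boundary value $\alpha\in R^n$.

By Lemmas 3 and 4, the form $A=\Phi_n\alpha-c\,Q\omega$ has boundary value $0$, and $dA\in\mathscr H$. For any $\omega'\in\mathscr H^\infty$, apply Lemma 5 with $A'=Q(*\bar\omega')$:
$$\langle dA,\omega'\rangle_{L^2}=\int_BdA\wedge *\bar\omega'=0 .$$
Since $\mathscr H^\infty$ is dense in $\mathscr H$, it follows that $dA=0$. In other words,
$$\omega=c^{-1}\,d\Phi_n\alpha,\qquad \alpha=\int_0^1\big[(\iota_{\partial_r}\omega)_s\big]\,ds.\tag{15}$$
So the image of $d\Phi_n$ is the dense subspace $\mathscr H^\infty$. Together with (i) and Lemma 1(a), this proves (iii). ∎

## References

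[Bo] A. Borel, *The $L^2$-cohomology of negatively curved Riemannian symmetric spaces*, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 95–105.

[CHJ0] A. Čap, C. Harrach, P. Julg, *A Poisson transform adapted to the Rumin complex*, arXiv:1904.00635.

[CHJ] A. Čap, C. Harrach, P. Julg, *Poisson transforms, the BGG complex, and discrete series representations of $SU(n+1,1)$*, arXiv:2402.08262.

[dR] G. de Rham, *Differentiable Manifolds*, Springer, 1984.

[Ga] P.-Y. Gaillard, *Transformation de Poisson de formes différentielles. Le cas de l'espace hyperbolique*, Comment. Math. Helv. 61 (1986), 581–616.

[GG] H. Gimperlein, M. Goffeng, *Sharp mapping properties of Poisson transforms and the Baum–Connes conjecture*, arXiv:2512.10018.

[Hu] D. Huybrechts, *Complex Geometry: An Introduction*, Springer, 2005.

[JK] P. Julg, G. Kasparov, *Operator $K$-theory for the group $SU(n,1)$*, J. Reine Angew. Math. 463 (1995), 99–152.

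[KW] A. W. Knapp, N. R. Wallach, *Szegö kernels associated with discrete series*, Invent. Math. 34 (1976), 163–200.

[Lo] J. Lott, *Invariant currents on limit sets*, Comment. Math. Helv. 75 (2000), 319–350.

[ØZ] B. Ørsted, G. Zhang, *Laplacians on quotients of Cauchy–Riemann complexes and Szegö map for $L^2$-harmonic forms*, arXiv:math/0412017.

[Pa] P. Pansu, *$L^p$-cohomology of symmetric spaces*, arXiv:math/0701151.

[Rud] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[Rum] M. Rumin, *Formes différentielles sur les variétés de contact*, J. Differential Geom. 39 (1994), 281–330.
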